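# Ergodic average dominance by deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Xia and Zacharias proved that every two-sided Følner sequence in a unimodular amenable group has a subsequence whose ergodic averages are dominated by Cesàro means of a single Markov operator. We give a half-page proof. The step distribution of the Markov operator is found by solving a convolution equation with a geometric series, and no auxiliary subsets of the group are constructed. The proof applies unchanged to two-sided Reiter sequences, including those on non-unimodular groups.

## 1. Introduction

Throughout, $G$ is a second countable locally compact group with Haar measure $\lambda$. An *action* is a weak\*-continuous action $\alpha$ of $G$ by trace-preserving automorphisms of a von Neumann algebra $\mathcal M$ with a normal semifinite faithful trace $\tau$.

For unimodular $G$, a *two-sided Følner sequence* is a sequence of Borel sets $F_k$ of finite positive measure such that
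$$
\frac{\lambda(gF_kg'\setminus F_k)}{\lambda(F_k)}\longrightarrow0\qquad\text{for all }g,g'\in G.
$$
The definition in [4] requires $\lambda(KF_kK\setminus F_k)/\lambda(F_k)\to0$ for every compact $K$. Taking $K=\{g,g'\}$ shows that it implies ours.

We prove the main theorem of Chakraborty, Xia and Zacharias [4, Theorems 1.3 and 3.1] in the following form.

**Theorem 1.** *Let $G$ be unimodular and amenable, and let $(F_k)$ be a two-sided Følner sequence. There are a subsequence $(F_{k_n})$ and an absolutely continuous probability measure $\omega$, depending only on this subsequence, with the following property. For every action, the operator $T(x)=\int_G\alpha_g(x)\,d\omega(g)$ is a completely positive trace-preserving contraction, and*
$$
\frac1{\lambda(F_{k_n})}\int_{F_{k_n}}\alpha_g(x)\,d\lambda(g)\;\le\;\frac{16}{2^n}\sum_{j=0}^{2^n-1}T^j(x)
$$
*for all $n\ge1$, all $1\le p\le\infty$ and all $x\in L_p^+(\mathcal M)$.*

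The statement in [4] has an unspecified constant in place of $16$ and a strictly increasing function $N(n)$ in place of $2^n$, and it is asserted for large $n$. The theorem reduces maximal inequalities for these Følner averages to the single-operator inequalities of Yeadon [12] and Junge–Xu [8].

### Previous work

Domination of multiparameter averages by Cesàro means of one operator is classical for commuting contractions; see Brunel [2]. Hong, Liao and Wang [7] obtained it for groups of polynomial growth from Gaussian lower bounds.

For general unimodular amenable groups, the only proof I know is that of [4]. It has four stages.

1. Reduce to symmetric Følner sets containing the identity.
2. Build thickened sets $E_n=E_{n-1}^{N(n)-2}F_{k_n}E_{n-1}^{N(n)-2}$, control their volumes, and let $\omega$ be a mixture of their uniform measures.
3. Introduce dynamical interiors and prove an absorption property for iterated convolutions of indicator functions. This stage uses unimodularity.
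4. Bound the convolution powers of $\omega$ from below, sum an arithmetico-geometric series, and analyse its limit.

### What is new

We keep two ideas from [4]. First, $\omega$ is a sum of pieces of geometrically decreasing mass; mixtures of this kind go back to Kaimanovich–Vershik [9] and Rosenblatt [11]. Second, we use only those terms of a convolution power in which the newest piece occurs once.

The new idea is to *solve for* that piece. If $\mu$ is the part of $\omega$ already built and $\rho$ is the next piece, then the Cesàro sum contains $S*\rho*S$, where $S$ is a finite geometric sum in $\mu$. This $S$ is invertible. To dominate a measure $\nu$, we therefore take
$$
\rho\ \text{ proportional to }\ |S^{-1}*\nu*S^{-1}|.
$$
This formula replaces stages 1–3, and stage 4 becomes one line. The argument proves a more general statement.

**Theorem 2.** *Let $G$ be any second countable locally compact group. Let $(\nu_k)$ be a two-sided Reiter sequence, that is, a sequence of absolutely continuous probability measures such that, in total variation norm,*
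$$
\|\delta_g*\nu_k*\delta_{g'}-\nu_k\|\longrightarrow0\qquad\text{for all }g,g'\in G.
$$
*There are a subsequence $(\nu_{k_n})$ and an absolutely continuous probability measure $\omega$, depending only on this subsequence, such that*
$$
\nu_{k_n}\le\frac{16}{2^n}\sum_{j=0}^{2^n-1}\omega^{*j}\qquad\text{for all }n\ge1.\tag{1}
$$

Section 2 contains the complete proofs of both theorems. Sections 3 and 4 are supplements and are not used in them.

## 2. The proof

We work in the Banach algebra $M(G)$ of finite real Borel measures with the total variation norm. Convolution is written as juxtaposition, $1$ is the point mass at the identity, and $|\sigma|$ is the variation measure of $\sigma$.

We use only textbook facts [5, Chapter 2]. Products of positive measures are positive. The mass $\sigma\mapsto\sigma(G)$ is multiplicative. The absolutely continuous measures form a closed two-sided ideal $L^1(G)$, on which translations act continuously.

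**Proof of Theorem 2.** For every $\sigma\in M(G)$, dominated convergence gives
$$
\|\sigma\nu_k\sigma-\sigma(G)^2\nu_k\|\le\iint\|\delta_g\nu_k\delta_{g'}-\nu_k\|\,d|\sigma|(g)\,d|\sigma|(g')\longrightarrow0 .
$$
Hence
$$
\|\sigma\nu_k\sigma\|\longrightarrow\sigma(G)^2.\tag{2}
$$

We choose inductively indices $k_n$ and positive measures $\rho_n\in L^1(G)$ of mass $2^{-n}$, starting from $k_0=0$. At step $n\ge1$, put
$$
L=2^{n-1},\qquad \mu=\rho_1+\dots+\rho_{n-1},\qquad S=1+\mu+\dots+\mu^{L-1}.
$$
(For $n=1$ this means $\mu=0$ and $S=1$.) Since $\|\mu\|=1-1/L<1$, the measure $S$ is invertible, and
$$
S^{-1}=(1-\mu)\sum_{i\ge0}\mu^{iL},\qquad S(G)=L\bigl(1-(1-1/L)^L\bigr)>\frac L2 .
$$
By (2) with $\sigma=S^{-1}$, we can choose $k_n>k_{n-1}$ such that
$$
h=S^{-1}\nu_{k_n}S^{-1}\in L^1(G)\qquad\text{satisfies}\qquad0<\|h\|\le4/L^2 .
$$
Set $\rho_n=2^{-n}|h|/\|h\|$. Then $h\le|h|=2L\|h\|\rho_n\le(8/L)\rho_n$.

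The measure $\omega=\sum_{n\ge1}\rho_n$ is an absolutely continuous probability measure, and it is determined by the subsequence $(\nu_{k_n})$. In the notation of step $n$,
$$
\nu_{k_n}=ShS\;\le\;\frac8L\sum_{a,b=0}^{L-1}\mu^a\rho_n\mu^b\;\le\;\frac8L\sum_{j=0}^{2L-1}(\mu+\rho_n)^j\;\le\;\frac{16}{2^n}\sum_{j=0}^{2^n-1}\omega^j .
$$
For the middle inequality, expand $(\mu+\rho_n)^j$ into words in the letters $\mu$ and $\rho_n$. Every word is a positive measure, and the words $\mu^a\rho_n\mu^b$ are distinct and have length at most $2L-1$. ∎

**Proof of Theorem 1.** Let $\nu_k$ be normalised Haar measure on $F_k$. By unimodularity, $\delta_g\nu_k\delta_{g'}$ is normalised Haar measure on $gF_kg'$, a set of the same measure. Therefore
$$
\|\delta_g\nu_k\delta_{g'}-\nu_k\|=\frac{2\lambda(gF_kg'\setminus F_k)}{\lambda(F_k)}\longrightarrow0,
$$
and Theorem 2 supplies $(k_n)$ and $\omega$.

Given an action, consider its usual integrated form on $L_p(\mathcal M)$,
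$$
\pi(\sigma)x=\int_G\alpha_g(x)\,d\sigma(g),
$$
where the integral is taken in the weak\* sense if $p=\infty$. The map $\pi$ is a unital algebra homomorphism, and it sends positive measures to positive operators. The operator $T=\pi(\omega)$ is an average of trace-preserving automorphisms, so it is a completely positive trace-preserving contraction. Applying $\pi$ to (1) gives the required inequality. ∎

## 3. Remarks

**Other spaces.** Since (1) is an inequality between measures, it passes to every bounded continuous representation of $G$ by positive operators. This includes the actions on Haagerup $L_p$-spaces in [4, Section 5].

**Non-unimodular groups.** Theorem 2 has content for every amenable $G$. Write $\check\sigma(E)=\sigma(E^{-1})$. Reiter's characterisation of amenability gives probability measures $\beta_k\in L^1(G)$ with $\|\delta_g\beta_k-\beta_k\|\to0$ for all $g$. Then $\nu_k=\beta_k\check\beta_k$ is a two-sided Reiter sequence, because
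$$
\|\delta_g\nu_k\delta_{g'}-\nu_k\|\le\|\delta_g\beta_k-\beta_k\|+\|\delta_{g'^{-1}}\beta_k-\beta_k\|.
$$

**Symmetry and support.** The measure constructed in [4] is symmetric and its support generates $G$, although the theorem does not assert this. Both properties can be arranged here. Fix a symmetric probability measure $\theta$ equivalent to $\lambda$. At step $n$, put $v=|h|/\|h\|$ and use $\rho_n=2^{-n}(v+\check v+\theta)/3$. The same proof gives a symmetric $\omega$ of full support, with $48$ in place of $16$.

## 4. Supplement: the maximal inequality for one-sided sequences

A principal application of Theorem 1 in [4] is the weak type $(1,1)$ maximal inequality. That inequality is also known along subsequences of one-sided Følner sequences in arbitrary amenable groups, a case that the method of [4] does not reach.

It is due to Lindenstrauss [10] for measure spaces. Cadilhac and Wang [3] proved it for von Neumann algebras, using quasi-tilings and a noncommutative Calderón–Zygmund decomposition. Bikram, Kundu, Hariharan and Saha [1] extended it to Reiter sequences, building on [3]. Deconvolving on one side gives a short direct proof of this known result.

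**Theorem 3.** *Let $\nu_k\in L^1(G)$ be probability measures with $\|\nu_k\delta_g-\nu_k\|\to0$ for all $g\in G$. There is a subsequence such that, for every action, the averages $A_n=\pi(\nu_{k_n})$ have the following property. For all $x\in L_1^+(\mathcal M)$ and $t>0$, there is a projection $e\in\mathcal M$ with*
$$
\tau(1-e)\le2\|x\|_1/t\qquad\text{and}\qquad eA_n(x)e\le16t\quad\text{for all }n.
$$

The hypothesis holds for normalised right Haar measure on the sets of any right Følner sequence.

**Proof.** *Step 1: deconvolution.* As in (2), $\|\nu_k\sigma\|\to|\sigma(G)|$ for every $\sigma\in M(G)$. We again build positive measures $\rho_n$ of mass $2^{-n}$, and write $\mu_n=\rho_1+\dots+\rho_n$ and $\mu_0=0$.

Since $1-\mu_{n-1}$ has mass $2\cdot2^{-n}$, we can choose $k_n>k_{n-1}$ such that $h_n=\nu_{k_n}(1-\mu_{n-1})$ satisfies $0<\|h_n\|\le3\cdot2^{-n}$. Put $\rho_n=2^{-n}|h_n|/\|h_n\|$. Then
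$$
\nu_{k_n}(1-\mu_m)\le h_n\le3\rho_n\le3\mu_m\qquad(n\le m).\tag{3}
$$

*Step 2: finitely many averages.* We use a fixed-point form of Garsia's proof of Hopf's maximal lemma [6].

First, the map $z\mapsto(z-t)_+$ is $1$-Lipschitz on $L_2^+(\mathcal M)$. To see this, write $z=y+b$ with $y=(z-t)_+$ and $b=\min(z,t)$, and similarly $z'=y'+b'$. The elements $y,y'$ have supports of finite trace, so they lie in $L_1$. Since $yb=ty$ and $y'b'=ty'$,
$$
\tau\bigl((y-y')(b-b')\bigr)=\tau\bigl(y(t-b')\bigr)+\tau\bigl(y'(t-b)\bigr)\ge0.
$$
Hence $\|y-y'\|_2\le\|z-z'\|_2$.

Now fix $m$, and let $P=\pi(\mu_m)$ and $x_m=\min(x,m)\in L_2^+$. The operator $P$ has norm at most $1-2^{-m}$ on both $L_1$ and $L_2$. By the contraction principle, there is $y\in L_2^+$ with
$$
y=(z-t)_+,\qquad\text{where }z=x_m+Py .
$$
The projection $f=\mathbf 1_{(t,\infty)}(z)$ has finite trace, and $y=f(z-t)\in L_1$. Thus
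$$
\tau(y)+t\,\tau(f)=\tau(fz)\le\tau(z)\le\|x\|_1+\tau(y).
$$
So $e_m=1-f$ satisfies $\tau(1-e_m)\le\|x\|_1/t$. It also satisfies $e_m(Py)e_m\le e_mze_m\le t$.

Since $x_m=\min(z,t)+(1-P)y$, inequality (3) gives $A_n(x_m)\le t+3Py$ for $n\le m$. Therefore
$$
e_mA_n(x_m)e_m\le4t\qquad(n\le m).\tag{4}
$$

*Step 3: passage to the limit.* This step is standard; compare [12]. Let $q$ be a weak\* cluster point of $(e_m)$. Then $0\le q\le1$, and $\tau(1-q)\le\|x\|_1/t$ by lower semicontinuity of $\tau$.

Fix $n$ and $l$. For $m\ge\max(n,l)$ we have $x_l\le x_m$, so (4) gives $\|A_n(x_l)^{1/2}e_m\|_\infty\le2\sqrt t$. Hence $\|A_n(x_l)^{1/2}q\|_\infty\le2\sqrt t$.

Put $e=\mathbf 1_{[1/2,1]}(q)$. Then $1-e\le2(1-q)$, which gives the trace bound. Also $e=qc$ for some $c\in\mathcal M$ with $\|c\|_\infty\le2$, so $eA_n(x_l)e\le16t$. As $l\to\infty$, the operators $A_n(x_l)$ increase to $A_n(x)$ and converge to it in $L_1$. Thus $eA_n(x)e\le16t$. ∎
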